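\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!40!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{Def}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Otil}{\tilde{O}}
\newcommand{\Gp}{G^{\sharp}}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\cred}{\mathrm{cr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\GMM}{\mathrm{GMM}}

\title{Dynamic Matching Size beyond the $1+1/\sqrt{2}$ Barrier\\ in Polylogarithmic Update Time}
\author{Claude}
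\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a fully dynamic algorithm that maintains a $1.663$-approximation of the maximum matching size of a general graph in \emph{polylogarithmic} worst-case update time, w.h.p.~against an adaptive adversary. The best ratio previously known in polylogarithmic time was $1+\frac{1}{\sqrt2}+\eps\approx1.707+\eps$, even for bipartite graphs. We also give a deterministic two-pass semi-streaming algorithm that outputs a $1.663$-approximate matching, improving on the same bound in that model. These results answer both parts of a question of Azarmehr, Behnezhad and Roghani (SODA'24).

\smallskip

We work in the two-phase framework of Bhattacharya, Kiss, Saranurak and Wajc and of Behnezhad (SODA'23). Our first phase computes unbalanced $b$-matchings alongside the usual matching. A sparse linear program then decides how much of each node to reserve for the second phase.
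\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Maximum matching is among the oldest problems in combinatorial optimization, and one of the most studied in \emph{dynamic} graphs. In the dynamic version, edges of an $n$-node graph $G$ are inserted and deleted one at a time, and an algorithm must keep track of a large matching, or of the maximum matching size $\mu(G)$. The work spent per change is its \emph{update time}. Under standard fine-grained conjectures, keeping $\mu(G)$ exactly needs polynomial update time \cite{AV14,HKNS15}, so fast algorithms have to approximate.

Onak and Rubinfeld \cite{OR10} obtained a constant approximation in polylogarithmic update time, and dynamic maximal matching algorithms \cite{BGS15,Sol16} brought the constant down to $2$. With polynomial update time, ratios of $\frac32+\eps$ \cite{BS16} and $1+\eps$ \cite{GP13,BKS23} are known. Recent $(1+\eps)$-approximate algorithms have update times governed by the density of ordered Ruzsa--Szemer\'edi graphs \cite{BG24,AKK25}. None of these bounds below $2$ comes with polylogarithmic update time.

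The first that did are due to Bhattacharya, Kiss, Saranurak and Wajc \cite{BKSW23} and, independently, Behnezhad \cite{Beh23}, for the problem of estimating $\mu(G)$. The main theorem of \cite{BKSW23} gives ratio $1.973+\eps$ in general graphs, and both papers give $1+\frac1{\sqrt2}+\eps\approx1.707+\eps$ in bipartite graphs. Azarmehr, Behnezhad and Roghani \cite{ABR24} then reached $1+\frac1{\sqrt2}+\eps$ in general graphs.

All three algorithms simulate two-pass streaming algorithms. In that model the ratio $1+\frac1{\sqrt2}=(2-\sqrt2)^{-1}$ has been the record for bipartite graphs since the 2018 work of Konrad \cite{Kon18}, and Konrad and Naidu \cite{KN21} showed that it is optimal for a family of algorithms combining the known techniques. This led the authors of \cite{ABR24} to pose the following problem.
\begin{quote}
\emph{Can the ratio $1+\frac1{\sqrt2}$ be beaten, either in polylogarithmic update time or in two passes of the semi-streaming model?}
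\end{quote}

\subsection{Our Results}

We show that it can be beaten in both models. Call an estimate $\nu$ \emph{$c$-approximate} if $\nu\le\mu(G)\le c\cdot\nu$.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{thm}\label{thm:main}
There is a randomized algorithm that maintains a $1.663$-approximate estimate of the maximum matching size of a fully dynamic general graph, with $\poly(\log n)$ worst-case update time. Its guarantees hold w.h.p.~against an adaptive adversary.
\end{thm}
\end{mdframed}

More precisely, the ratio is $\frac{600}{361}+\eps$ for any constant $\eps>0$. Thus the estimate exceeds $0.601\cdot\mu(G)$, where the previous guarantee was about $0.585\cdot\mu(G)$. The exponent of $\log n$ does not depend on $\eps$, but the leading constant is superpolynomial in $1/\eps$. For bipartite graphs we get the same ratio in $\poly(\log n,1/\eps)$ update time (Theorem~\ref{thm:bip}).

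\paragraph{Secondary results.} The underlying streaming algorithm outputs the edges of a matching, and its ratio is new already for bipartite graphs.\footnote{The notation $\Otil(\cdot)$ hides $\poly(\log n)$ factors, and a subscript $\eps$ hides $\poly(1/\eps)$ factors.}

\begin{thm}\label{thm:stream}
For every $\eps\in(0,1)$, there is a deterministic two-pass streaming algorithm that uses $\Otil_\eps(n)$ space and outputs a $(\frac{600}{361}+\eps)$-approximate maximum matching of a general graph.
\end{thm}

\subsection{Our Techniques}

We keep the architecture of \cite{BKSW23,Beh23}. A first greedy phase is maintained explicitly under updates. A second greedy phase, which depends on the first, is simulated periodically using Behnezhad's sublinear-time algorithm \cite{Beh21}. In \cite{BKSW23,ABR24} the first phase is a maximal matching, and the second is a maximal $b$-matching between matched and unmatched nodes. In effect, every matched node sets aside the same fraction of its unit capacity for the second phase. We make two changes.

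First, we learn more in the first phase. Next to a maximal matching, we compute a maximal $b$-matching in the bipartite double cover of $G$, with capacity $2$ on one side and $5$ on the other. This can be maintained dynamically, since the capacities are fixed in advance. Because the capacities are unequal, few nodes can be saturated on the side of capacity $5$. So if the maximal matching is poor, the $b$-matching must reach many nodes that the matching misses.

Second, we optimize between the phases. Depending on its three first-phase loads, each node \emph{offers} parts of its capacity to the second phase at \emph{prices} $\frac15,\frac25,\frac35,\frac45$. The second phase greedily matches offers of adjacent nodes whose prices sum to at most one. Beforehand, a linear program chooses a fractional matching on the first-phase edges, and may withdraw offers to make room for it. The analysis credits a node with the price of every offer that is matched or withdrawn, plus a base amount determined by its loads. This is in the spirit of primal-dual analyses of online matching \cite{DJK13}. Maximality shows that the endpoints of every edge collect credit about $\frac{361}{600}$. The main step is to show that the linear program can pay for all base amounts and withdrawn offers. We prove this by duality, with a certificate that fits in a small table.

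For general graphs we use two ideas of \cite{ABR24}. We spread weight thinly over edges, topping up edges of an optimal matching only in the analysis, and we estimate the matching number of the resulting bounded-degree subgraph with a local algorithm. Two further steps are needed here. Our first phase is fractional, so the linear program must also control small odd sets. And we make the second phase thin by running it on a sparse random blow-up of $G$.

\subsection{Further Related Work}

\paragraph{Streaming Matching.} In one pass with $\Otil(n)$ space, Assadi, Jiang and Xiang \cite{AJX26} recently proved that ratio $2$ is optimal. Konrad, Magniez and Mathieu \cite{KMM12} first beat $2$ in two passes, and improvements followed in \cite{EHM16,KT17,Kon18,FS22,ABR24}. Unbalanced degree bounds appear in the second pass of \cite{KMM12,EHM16,BKSW23}. Feldman and Szarf \cite{FS22} already used a first pass other than a maximal matching, obtaining ratio about $1.857$ in general graphs. Two passes cannot output a matching with ratio below $\frac98$ \cite{KN24}.

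\paragraph{Sublinear-Time Matching.} Local simulation of greedy matching goes back to Nguyen and Onak \cite{NO08}, and Behnezhad \cite{Beh21} gave a near-optimal analysis. The sublinear-time algorithms of \cite{BRRS23,MRT25,BKS23} beat ratio $2$, but take $n^{1+\Omega(1)}$ time. Using them for the second phase would give polynomial update time.

\section{Preliminaries}\label{sec:prelims}

The graph $G=(V,E)$ has a fixed set of $n$ nodes and starts with no edges. An \emph{adaptive} adversary may choose each update after seeing all previous outputs. An algorithm is \emph{robust} if its guarantees hold against such an adversary.

\paragraph{Notation.} We write $t^+=\max\{t,0\}$, and $M^*$ denotes a fixed maximum matching of the current graph. For $z:E\to\mathbb{R}_{\ge0}$, let $|z|=\sum_e z_e$ and $z(v)=\sum_{e\ni v}z_e$. For $F\subseteq E$ let $z(F)=\sum_{e\in F}z_e$. The set of edges inside $S\subseteq V$ is $E[S]$. In a graph whose nodes are copies of nodes of $G$, an edge between a copy of $u$ and a copy of $v$ lies \emph{over} $uv$.

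\paragraph{Matching theory basics.} A vector $z\geq 0$ is a \emph{fractional matching} if $z(v)\le1$ for all $v$. Its support contains a matching of size at least $|z|$ if $G$ is bipartite. By Edmonds' theorem \cite{Edm65}, the same holds in any graph provided $z(E[S])\le k$ for all sets $S$ of odd size $2k+1$. We write $\GMM(\Gamma,\pi)$ for the greedy matching of a graph $\Gamma$ under the edge order $\pi$.

\subsection{Previous building blocks}

The following reduction builds on \cite{GP13,Kis22}. It lets us spend near-linear time on each estimate and tolerate a small additive error.

\begin{prop}[{\cite[Proposition 2.1]{BKSW23}}]\label{prop:reduction}
Suppose a dynamic algorithm has update time $t_u$ and, whenever $\mu(G)\ge\eps n$, answers a query in time $t_q$ with an estimate that is $c$-approximate w.h.p. Then a $(c+O(\eps))$-approximate estimate can be maintained at all times in $\Otil_\eps(t_u+t_q/n)$ update time. The reduction preserves robustness and worst-case update time.\footnote{The reduction runs the given algorithm on contractions of $G$. The logarithmic factors that control failure probabilities always refer to the original $n$. For bipartite graphs, the two sides are contracted separately.}
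\end{prop}

Our first phase uses two relaxations of maximality. A matching is an \emph{$\eps$-approximately maximal matching ($\eps$-AMM)} if it becomes maximal after the removal of at most $\eps\cdot\mu(G)$ nodes. An \emph{$(\eps,d)$-kernel} \cite{BHI18} is a subgraph $K$ of maximum degree at most $d$ such that every edge outside $K$ has an endpoint of degree at least $(1-\eps)d$ in $K$. The next proposition builds on \cite{Waj20}.

\begin{prop}[{\cite[Lemmas 2.5 and 5.7]{BKSW23}}]\label{prop:first}
For $\eps\in(0,1)$, each of the following can be done w.h.p.~by a robust algorithm with $\Otil_\eps(1)$ worst-case update time:
\begin{enumerate}
\item[(a)] maintaining an $\eps$-AMM;
\item[(b)] for sufficiently large $d=\Otil_\eps(1)$, returning an $(\eps,d)$-kernel on request in time $\Otil_\eps(d\cdot\mu(G))$.
\end{enumerate}
\end{prop}

Our second phase uses Behnezhad's algorithm, in two forms.

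\begin{prop}[{\cite{Beh21}; see \cite[Proposition 2.2]{BKSW23}}]\label{prop:sublinear}
Given adjacency matrix access to an $N$-node graph, one can w.h.p.~compute in time $\Otil_\eps(N)$ a number in $[\,|M|-\eps N,\,|M|\,]$, where $M$ is some maximal matching of that graph.
\end{prop}

\begin{prop}[\cite{Beh21}]\label{prop:oracle}
Let $\Gamma$ be a simple graph given by adjacency lists, and let $\pi$ be a uniformly random order of its edges. There are numbers $\tau(a,\pi)\ge0$ with
\[
\E_\pi\Big[\sum_{a\in V(\Gamma)}\tau(a,\pi)\Big]=O(|E(\Gamma)|\log|V(\Gamma)|),
\]
and an oracle that samples $\pi$ lazily and returns the partner (if any) of a queried node in $\GMM(\Gamma,\pi)$. With probability at least $1-|V(\Gamma)|^{-1}$, an adaptively chosen set $A$ of queries takes total time $\Otil(\sum_{a\in A}(\tau(a,\pi)+1))$.
\end{prop}

Finally, near-maximum matchings of bounded-degree graphs can be found locally.

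\begin{prop}[cf.~\cite{NO08}]\label{prop:local}
For all $\Delta$ and $\eps\in(0,1)$ there are a radius $R$ and a randomized algorithm with the following properties. On any $n$-node graph $H$ of maximum degree at most $\Delta$, it defines a matching of expected size at least $\mu(H)-\eps n$. Whether $v$ is matched is computed from the radius-$R$ ball around $v$ and the random bits in that ball, in time depending only on $\Delta$ and $\eps$.
\end{prop}

Appendix~\ref{app:blocks} derives the last two propositions in the form stated.

\subsection{New algorithmic primitive: Planning the Second Phase}\label{sec:primitive}

For $i\in\{1,2,3\}$ let $\ib=4-i$. We fix the constants
\[
(\kappa_1,\kappa_2,\kappa_3)=(2,1,5),\qquad
(\beta_1,\beta_2,\beta_3)=\left(\tfrac{60}{600},\tfrac{61}{600},\tfrac{60}{600}\right),\qquad
(t_1,t_2,t_3)=\left(\tfrac15,\tfrac25,\tfrac25\right),
\]
\[
\alpha:=\sum_i\left(\beta_i+\tfrac1{10}\right)=\tfrac{361}{600},\qquad
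\gamma:=5\max_i\beta_i=\tfrac{61}{120}.
\]
Note that $\beta_i=\beta_{\ib}\ge\frac1{10}$. The first phase runs on the following graph.

\begin{Def}
The \emph{port graph} $\Gp$ has, for each $v\in V$ and $i\in\{1,2,3\}$, a set of $\kappa_i$ copies of $v$, called the \emph{port} $(v,i)$. For each $uv\in E$ and each $i$, every copy in $(u,i)$ is adjacent to every copy in $(v,\ib)$.
\end{Def}

Thus $\Gp$ has $8n$ nodes, and $10+1+10=21$ edges over each edge of $G$. A matching of $\Gp$ encodes a matching of $G$, on the ports of type $2$, and a $b$-matching of the double cover, on the others.

Fix a fractional matching $x$ of $\Gp$, and let $\hat x_e$ be its total weight over $e\in E$. The \emph{load} $\ell_{v,i}\in[0,1]$ is the average fractional degree of the copies in port $(v,i)$. The \emph{base} of a node and the \emph{shortfall} of an edge are
\[
B(v):=\sum_i\beta_i\,\ell_{v,i},\qquad
s_{uv}:=\sum_i\beta_i\,(1-\ell_{u,i}-\ell_{v,\ib})^+\in[0,1].
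\]
Each port $(v,i)$ makes two \emph{offers}:
\begin{itemize}
\item a \emph{low} offer, with price $t_i$ and value $(1-\ell_{v,i})/10$;
\item a \emph{high} offer, with price $1-t_{\ib}$ and value $\ell_{v,i}/10$.
\end{itemize}
Let $O_v$ be the set of six offers of $v$. We denote the price of an offer $o$ by $p_o$, and define its \emph{size} $c_o$ so that its value is $p_oc_o$. Since $t_i\le1-t_{\ib}$, every node satisfies
\begin{equation}\label{eq:totals}
\sum_{o\in O_v}p_oc_o=\frac3{10},\qquad \sum_{o\in O_v}c_o\le\sum_i\frac1{10\,t_i}=1.
\end{equation}

A plan divides the capacity of each node between known edges and offers.

\begin{Def}
A \emph{plan} $(z,r)$ consists of $z:E\to\mathbb{R}_{\ge0}$ and a reserved amount $r_o\in[0,c_o]$ for each offer, such that $z(v)+\sum_{o\in O_v}r_o\le1$ for all $v$. Its \emph{surplus} is
\[
\sur(z,r):=|z|-\sum_o p_o(c_o-r_o)-\sum_vB(v).
\]
The plan is \emph{$\eta$-spread} if there is $w:E\to\mathbb{R}_{\ge0}$ such that $z_e\le w_e+\eta$ for all edges $e$, $w(v)\le\gamma$ for all nodes $v$, and $w(E[S])\le\gamma$ for all sets $S$ of three nodes.
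\end{Def}

Nonnegative surplus means that $z$ pays for all bases and all withdrawn offers. Our main technical lemma, proved in Section~\ref{sec:plans}, says that this can essentially always be achieved.

\begin{lem}\label{lem:plan}
Let $x$ be a fractional matching of $\Gp$ such that $\hat x_e\le\eta$ for all $e$, and such that $E_1:=\supp(\hat x)$ has maximum degree at most $D$. Given $x$, $\eta$ and $\eps\in(0,1)$, one can deterministically compute in time $n\cdot\poly(D,\log n,1/\eps)$ an $\eta$-spread plan $(z,r)$ with $\supp(z)\subseteq E_1$ and
\[
\sur(z,r)\ge s(M)-\eps\cdot\mu(G)\qquad\text{for every matching }M\subseteq E_1.
\]
\end{lem}

Spreadness and the term $s(M)$ are needed only for general graphs.

\section{Algorithms on Bipartite Graphs}\label{sec:bip}

We start with bipartite graphs, where it is enough to find a large fractional matching.

\subsection{Two-Pass Streaming Algorithm}\label{sec:bip-stream}

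Offers $o\in O_u$ and $o'\in O_v$ are \emph{compatible} if $uv\in E$ and $p_o+p_{o'}\le1$. Given a plan $(z,r)$ and an integer $Q$, the \emph{slot graph} $W$ has $Q$ copies of each node $v$, called its \emph{slots}. We assign $\lfloor Qr_o\rfloor$ of them to each offer $o\in O_v$ and leave the rest unassigned. This is possible because $\sum_{o\in O_v}r_o\le1$. Two slots are adjacent in $W$ if they are assigned to compatible offers.

\begin{algorithm}[H]
\caption{Two passes, bipartite graphs}\label{alg:bip}
\begin{algorithmic}[1]
\State First pass: greedily compute a maximal matching $M_1$ of $\Gp$
\State $(z,r)\gets$ the plan of Lemma~\ref{lem:plan} for $x=\mathbf{1}_{M_1}$, with $D=\eta=8$
\State Second pass: greedily compute a maximal matching $M_2$ of $W$, with $Q=\lceil1/\eps\rceil$
\State \textbf{Output} $|z|+|M_2|/Q$
\end{algorithmic}
\end{algorithm}

We set up the analysis for an arbitrary graph $G$, fractional matching $x$ of $\Gp$, plan $(z,r)$ and matching $M_2$ of $W$, since it will be reused in Section~\ref{sec:general}. Let $\xi_e$ be $1/Q$ times the number of edges of $M_2$ over $e$. Let $m_o$ be $1/Q$ times the number of matched slots of $o$, and call $\lambda_o:=r_o-m_o\ge0$ the \emph{leftover} of $o$. The definition of a plan gives the following.

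\begin{obs}\label{obs:feasible}
Every node satisfies $z(v)+\xi(v)+\sum_{o\in O_v}\lambda_o\le1$. In particular, $z+\xi$ is a fractional matching of size $|z|+|M_2|/Q$.
\end{obs}

To bound this size from below, we give each node the \emph{credit}
\[
\cred(v):=B(v)+\sum_{o\in O_v}p_o(c_o-\lambda_o).
\]
All terms of this sum are nonnegative.

\begin{lem}\label{lem:pay}
$|z|+|\xi|\ge\sur(z,r)+\sum_v\cred(v)$.
\end{lem}
\begin{proof}
Since $c_o-\lambda_o=(c_o-r_o)+m_o$, the right-hand side equals $|z|+\sum_op_om_o$. An edge of $M_2$ between slots of $o$ and $o'$ adds $(p_o+p_{o'})/Q\le1/Q$ to the last sum, so that sum is at most $|\xi|$.
\end{proof}

An edge $uv$ is \emph{$\delta$-blocked} if $\min\{\lambda_o,\lambda_{o'}\}\le\delta$ for all compatible $o\in O_u$ and $o'\in O_v$. The endpoints of such an edge have large credit.

\begin{lem}\label{lem:edge}
If $uv\in E$ is $\delta$-blocked, then $\cred(u)+\cred(v)\ge\alpha-s_{uv}-6\delta$.
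\end{lem}
\begin{proof}
Call an offer \emph{exhausted} if its leftover is at most $\delta$. Fix $i$, consider the ports $(u,i)$ and $(v,\ib)$, and let $\sigma=\ell_{u,i}+\ell_{v,\ib}$. The low offer of $(u,i)$ has price $t_i$, and the offers of $(v,\ib)$ have prices $t_{\ib}$ and $1-t_i$. So the former is compatible with both of the latter, and the same holds with the ports exchanged.

It follows that either both low offers are exhausted, or both offers of one port are. These two exhausted offers have total value $(2-\sigma)/10$ in the first case and $1/10$ in the second. Including their base terms, the two ports therefore contribute at least
\[
\beta_i\sigma+\tfrac1{10}\min\{1,2-\sigma\}-2\delta\ \ge\ \beta_i+\tfrac1{10}-\beta_i(1-\sigma)^+-2\delta
\]
to $\cred(u)+\cred(v)$. The inequality is an equality for $\sigma\le1$, and follows from $\beta_i\ge\frac1{10}$ for $\sigma>1$. Summing over $i$ counts each port of $u$ and $v$ once and proves the lemma.
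\end{proof}

We can now bound the output. For the dynamic algorithm, we allow $M_1$ to be only approximately maximal.

\begin{lem}\label{lem:bip}
Let $G$ be bipartite. Suppose that $M_1$ in Algorithm~\ref{alg:bip} is any matching of $\Gp$ that is maximal after the removal of $k$ nodes, and $M_2$ is any maximal matching of $W$. Then
\[
(\alpha-7\eps)\cdot\mu(G)-k\ \le\ |z|+|M_2|/Q\ \le\ \mu(G).
\]
\end{lem}
\begin{proof}
The upper bound is Observation~\ref{obs:feasible}. For the lower bound, take an edge $uv$ such that no copy of $u$ or $v$ is removed. The ports $(u,i)$ and $(v,\ib)$ are completely joined, so one of them is fully matched. Hence $s_{uv}=0$, and so $s(M^*)\le k$. In the same way, of any two compatible offers, one has all its slots matched in $M_2$ and has leftover below $1/Q$. Thus every edge is $\eps$-blocked. Lemmas~\ref{lem:pay}, \ref{lem:plan} and~\ref{lem:edge} give
\[
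|z|+|\xi|\ge-\eps\mu(G)+\sum_{uv\in M^*}(\cred(u)+\cred(v))\ge-\eps\mu(G)+(\alpha-6\eps)\mu(G)-k.\qedhere
\]
\end{proof}

In the streaming setting $k=0$, and a maximum matching of the stored edges $\supp(z+\xi)$ has size at least $(\alpha-7\eps)\mu(G)$.

\subsection{Dynamic Algorithm}

Algorithm~\ref{alg:bip} needs only the size of $M_2$, so it can be simulated as in \cite{BKSW23}.

\begin{thm}\label{thm:bip}
For every $\eps\in(0,1)$, a robust algorithm maintains w.h.p.~a $(\frac{600}{361}+\eps)$-approximate estimate of $\mu(G)$ in a dynamic bipartite graph, with $\Otil_\eps(1)$ worst-case update time.
\end{thm}
\begin{proof}
We store $E$ in a balanced search tree and maintain an $\eps$-AMM $M_1$ of $\Gp$ by Proposition~\ref{prop:first}(a). An update to $G$ causes $21$ updates to $\Gp$. On a query, we compute the plan $(z,r)$ and assign the $Qn$ slots, in time $\Otil_\eps(n)$. Adjacency in $W$ can then be tested in $O(\log n)$ time. So Proposition~\ref{prop:sublinear} returns, in time $\Otil_\eps(n)$, a number $\psi\in[|M_2|-\eps Qn,|M_2|]$ for a maximal matching $M_2$ of $W$. We answer $\nu=|z|+\psi/Q$.

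Lemma~\ref{lem:bip} applies with $k\le\eps\mu(\Gp)\le4\eps n$. As $\mu(G)\le n/2$, it yields $\alpha\mu(G)-9\eps n\le\nu\le\mu(G)$. If we run this with $\eps^2$ in place of $\eps$, then $\nu\ge(\alpha-9\eps)\mu(G)$ whenever $\mu(G)\ge\eps n$. Apply Proposition~\ref{prop:reduction} and rescale $\eps$.
\end{proof}

\section{Algorithms on General Graphs}\label{sec:general}

In this section we prove Theorems~\ref{thm:stream} and~\ref{thm:main}. Throughout, $\eps\in(0,\frac1{20})$ and $\eta:=\eps/50$.

\subsection{Two-Pass Streaming Algorithm}

In a general graph, $z+\xi$ may violate the constraints of small odd sets. To prevent this, we let each greedy phase put weight at most $\eta$ on any edge of $G$. Maximality then says nothing about the edges that a phase has used. However, these edges are stored, and we can account for them separately.

\begin{algorithm}[H]
\caption{Two passes, general graphs}\label{alg:general}
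\begin{algorithmic}[1]
\State $d\gets\lceil21/\eta\rceil$ and $Q\gets\lceil1/\eta\rceil$
\State First pass: greedily compute a maximal subgraph $K$ of $\Gp$ with all degrees at most $d$
\State $(z,r)\gets$ the $\eta$-spread plan of Lemma~\ref{lem:plan} for $x=\mathbf{1}_K/d$
\State $M_2\gets\emptyset$
\For{each edge $e$ of the second pass}
\State if some edge of $W$ over $e$ has both slots unmatched, add \emph{one} such edge to $M_2$
\EndFor
\State \textbf{Output} a maximum matching of $\supp(z+\xi)$
\end{algorithmic}
\end{algorithm}

The subgraph $K$ is in particular an $(\eps,d)$-kernel of $\Gp$. We first show that the plan pays for the shortfall left by any such kernel.

\begin{lem}\label{lem:kernel}
Let $K$ be an $(\eps,d)$-kernel of $\Gp$ and $x=\mathbf{1}_K/d$. Then $x$ is a fractional matching, $\hat x_e\le21/d$ for all $e$, and $E_1=\supp(\hat x)$ has maximum degree at most $8d$. The plan of Lemma~\ref{lem:plan} satisfies
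\[
\sur(z,r)-s(M^*)\ge-2\eps\cdot\mu(G).
\]
\end{lem}
\begin{proof}
The first three claims follow from the definition of $\Gp$ and the degree bound of $K$. If $uv\in E\setminus E_1$, then no edge between $(u,i)$ and $(v,\ib)$ is in $K$. So all copies in one of these two ports have degree at least $(1-\eps)d$, and that port has load at least $1-\eps$. Hence $s_{uv}\le\eps$. Now use Lemma~\ref{lem:plan} with $M=M^*\cap E_1$.
\end{proof}

The next lemma handles the edges used by the second phase, and the odd sets. The device of adding weight to stored edges of $M^*$ comes from \cite{ABR24}.

\begin{lem}\label{lem:integral}
Let $(z,r)$ be an $\eta$-spread plan, and let $M_2$ be a matching of $W$ with $\xi_e\le\eta$ for all $e$. Let $H=(V,\supp(z+\xi))$, and let $F$ be the set of edges $e\in M^*$ that have $\xi_e=0$ and are not $\delta$-blocked. Then
\[
\mu(H)\ge(\alpha-6\delta-\eps)\cdot\mu(G)+\sur(z,r)-s(M^*)-|F|.
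\]
\end{lem}
\begin{proof}
Let $L(v)=\sum_{o\in O_v}p_o\lambda_o$. By \eqref{eq:totals}, we have $L(v)\le\frac3{10}$ and $\cred(v)+L(v)=B(v)+\frac3{10}$. For $uv\in M^*$ with $\xi_{uv}>0$, put $\zeta_{uv}=\min\{L(u),L(v)\}$, and let $\zeta$ be zero on all other edges. By Observation~\ref{obs:feasible}, $\phi:=z+\xi+\zeta$ is a fractional matching of $H$.

We first bound $|\phi|$. An edge $uv\in M^*$ with $\xi_{uv}>0$ satisfies
\[
\cred(u)+\cred(v)+\zeta_{uv}\ge B(u)+B(v)+\tfrac3{10}=\sum_i\beta_i(\ell_{u,i}+\ell_{v,\ib})+\tfrac3{10}\ge\alpha-s_{uv}.
\]
Lemma~\ref{lem:edge} applies to every other edge of $M^*\setminus F$. So, by Lemma~\ref{lem:pay},
\begin{equation}\label{eq:phi}
|\phi|\ge\sur(z,r)+(\alpha-6\delta)\mu(G)-s(M^*)-|F|.
\end{equation}

Next, let $S$ be a set of $2k+1\ge3$ nodes. If $2k\ge1/\eps$, then $\phi(E[S])\le k+\frac12\le(1+\eps)k$. Otherwise $|E[S]|\le k(2k+1)\le3k^2\le\frac{3k}{2\eps}$. Let $w$ witness that the plan is $\eta$-spread. Then $w(E[S])\le\frac54\gamma k$: for $k=1$ we have $w(E[S])\le\gamma$, and for $k\ge2$ we have $w(E[S])\le(k+\frac12)\gamma$. Since $S$ contains at most $k$ edges of $M^*$,
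\[
\phi(E[S])\le w(E[S])+2\eta\,|E[S]|+\tfrac3{10}k\le\left(\tfrac{61}{96}+\tfrac3{50}+\tfrac3{10}\right)k<k.
\]
Thus Edmonds' theorem applies to $\phi/(1+\eps)$, and $|\phi|\le(1+\eps)\mu(H)\le\mu(H)+\eps\mu(G)$. Combine this with \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
In Algorithm~\ref{alg:general} we have $\xi_e\le1/Q\le\eta$. If $\xi_e=0$, then on the arrival of $e$ each compatible pair of offers at its endpoints contained an offer with all slots matched. So $e$ is $\eps$-blocked, and $F=\emptyset$ for $\delta=\eps$. By Lemmas~\ref{lem:kernel} and~\ref{lem:integral}, the output has size at least $(\alpha-9\eps)\mu(G)$. Each pass stores $O(n/\eps)$ edges, and the plan takes $\Otil_\eps(n)$ time and space. Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Dynamic Algorithm}

Proposition~\ref{prop:first}(b) provides the kernel, and the plan can be computed explicitly. We cannot compute the vector $\zeta$ above, so we estimate $\mu(H)$ itself, by exploring $H$ around random nodes as in \cite{ABR24}. For this, $H$ must have constant degree, and $M_2$ must be accessible through an oracle.

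\subsubsection{A locally accessible subgraph}\label{sec:local}

The kernel has polylogarithmic degree, so we begin by thinning $z$. Let $\Delta=\lceil1/\eta^2\rceil$.

\begin{lem}\label{lem:thin}
Given an $(\eta/2)$-spread plan $(z,r)$, one can sample in time $\Otil_\eps(n+|\supp(z)|)$ an $\eta$-spread plan $(\tilde z,r)$ such that $\supp(\tilde z)$ has maximum degree at most $\Delta$ and $\E|\tilde z|\ge|z|-\eps n$.
\end{lem}
\begin{proof}
Round each $z_e$ up or down to a multiple of $1/\Delta$, independently and preserving its expectation. Then, while some node has $\tilde z(v)>z(v)$, lower one of its positive edges by $1/\Delta$. The result is a plan with the required degree bound. It is $\eta$-spread because $\tilde z_e\le z_e+1/\Delta\le z_e+\eta/2$.

Rounding $z_e$ has variance at most $z_e/\Delta$. So the rounded degree of $v$ has variance at most $1/\Delta$, and its expected excess over $z(v)$ is at most $\eta$. The weight removed on account of $v$ is at most this excess plus $1/\Delta$. The total expected loss is at most $2\eta n\le\eps n$.
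\end{proof}

The oracle of Proposition~\ref{prop:oracle} cannot enforce the rule that few edges are taken over each edge of $G$. We build that rule into the graph. Let
\[
T=\lceil\eps^{-2}\ln(1/\eps)\rceil,\qquad Q=\lceil T/\eta\rceil,\qquad N=Qn.
\]
For each $uv\in E$, draw $T$ independent uniform pairs consisting of a slot of $u$ and a slot of $v$. Let $W'\subseteq W$ consist of the drawn pairs that are edges of $W$. Every matching of $W'$ has $\xi_e\le T/Q\le\eta$. We draw the pairs for $uv$ when they are first needed, so adjacency in $W'$ can be tested in $\Otil_\eps(1)$ time.

To obtain adjacency lists, we use the reduction of \cite[Section 5]{Beh21}. Define a graph $\Gamma$ whose nodes are the $N$ slots, a \emph{twin} $a^*$ of each slot $a$, and $\lceil NQ/\eps\rceil$ leaves attached to each twin. For distinct slots $a,b$, it has the edges $ab$ and $a^*b^*$ if $ab\in W'$, and the edges $ab^*$ and $a^*b$ otherwise. Apart from leaves, each of $a$ and $a^*$ has exactly one neighbor for each slot $b\ne a$. Hence all degrees are known, and an adjacency list query to $\Gamma$ needs at most one adjacency test in $W'$. Also, $\Gamma$ has $O_\eps(n^2)$ nodes and edges.

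Let $\pi$ order $E(\Gamma)$ by independent uniform ranks, and set
\[
M_\Gamma=\GMM(\Gamma,\pi),\qquad M_2=M_\Gamma\cap W'.
\]
Although $W'$ keeps only a small fraction of $W$, this matching uses or blocks almost all of $M^*$.

\begin{lem}\label{lem:blocked}
Let $F$ be the set of edges $e\in M^*$ that have $\xi_e=0$ and are not $2\eps$-blocked. Then $\E|F|\le3\eps n$.
\end{lem}
\begin{proof}
Call a twin \emph{bad} if $M_\Gamma$ does not match it to a leaf. If the earliest edge of a twin leads to a leaf, then greedy takes that edge. So each twin is bad with probability at most $\eps/Q$, and at most $\eps n$ twins are bad in expectation. Call $v\in V$ \emph{spoiled} if one of its slots has a bad twin or is matched to a twin, which is then bad. Each bad twin spoils at most two nodes. Hence in expectation at most $2\eps n$ edges of $M^*$ have a spoiled endpoint.

Fix $e=uv\in M^*$. Obtain $\Gamma_e$ from $\Gamma$ by deleting all edges between the slots and twins of $u$ and the slots and twins of $v$. Let $P$ be the set of edges of $W$ over $e$ whose two slots are both unmatched in $\GMM(\Gamma_e,\pi)$. The graph $\Gamma_e$ and its ranks are independent of the $T$ pairs drawn for $e$, and therefore so is $P$.

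Suppose that $e\in F$ and neither endpoint is spoiled. The twins of $u$ and $v$ are matched to leaves and $\xi_e=0$, so no deleted edge is in $M_\Gamma$. Deleting edges that greedy rejects does not change its output, so $M_\Gamma=\GMM(\Gamma_e,\pi)$. Since $e$ is not $2\eps$-blocked, some compatible $o\in O_u$ and $o'\in O_v$ have leftovers above $2\eps$. Each of them has at least $2\eps Q-1\ge\eps Q$ slots that are unmatched in $M_2$. These slots are unmatched in $M_\Gamma$ too, because $u$ and $v$ are not spoiled. Thus $|P|\ge\eps^2Q^2$. Moreover, no drawn pair lies in $P$, by maximality of $M_\Gamma$.

By independence, the probability that $|P|\ge\eps^2Q^2$ and all $T$ pairs miss $P$ is at most $(1-\eps^2)^T\le\eps$. Summing over $M^*$ gives $\E|F|\le2\eps n+\eps|M^*|\le3\eps n$.
\end{proof}

\subsubsection{Answering queries}

We now combine these pieces into a query algorithm.

\begin{thm}\label{thm:query}
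For every constant $\eps\in(0,\frac1{20})$, there is a robust algorithm with $\Otil(1)$ worst-case update time that answers a query in time $\Otil(n)$ with a value $\nu$ such that, w.h.p.,
\[
\alpha\cdot\mu(G)-16\eps n\le\nu\le\mu(G).
\]
\end{thm}
\begin{proof}
We store $E$ in a balanced search tree, and run Proposition~\ref{prop:first}(b) on $\Gp$ with a sufficiently large $d=\Otil(1)$ satisfying $d\ge42/\eta$. On a query we extract a kernel $K$, and use Lemma~\ref{lem:plan} to compute an $(\eta/2)$-spread plan $(z,r)$ for $x=\mathbf{1}_K/d$. This takes $\Otil(n)$ time. Condition on $K$ being a kernel. All remaining randomness is fresh, and so is independent of the adversary's choices.

\emph{One trial.} Sample $\tilde z$ by Lemma~\ref{lem:thin}, define $M_2$ implicitly as in Section~\ref{sec:local}, and let $H=(V,\supp(\tilde z+\xi))$. This subgraph of $G$ has maximum degree at most $\Delta+Q$. Apply Lemma~\ref{lem:integral} with $\delta=2\eps$, and then Lemmas~\ref{lem:kernel}, \ref{lem:thin} and~\ref{lem:blocked}. We obtain
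\[
\E[\mu(H)]\ge(\alpha-13\eps)\mu(G)-2\eps\mu(G)-\eps n-3\eps n\ge\alpha\mu(G)-12\eps n.
\]
Pick a uniform node $v$ and evaluate the local algorithm of Proposition~\ref{prop:local} on $H$ at $v$. Let $X=n/2$ if $v$ is matched and $X=0$ otherwise. Then $\E[X]$ is the expected size of a matching of $H$, and
\[
\alpha\mu(G)-13\eps n\le\E[X]\le\mu(G).
\]

\emph{Time of a trial.} To list the neighbors of a node $u$ in $H$, we read $\tilde z$ and query the oracle of Proposition~\ref{prop:oracle} on the $Q$ slots of $u$. Let $C(u)$ be the sum of $\tau(a,\pi)+1$ over these slots. Let $C$ be the sum of $C(u)$ over the radius-$R$ ball around $v$. Every node lies in at most $(\Delta+Q+1)^R$ such balls, and $v$ is independent of $H$, $\Gamma$ and $\pi$. Hence, for constant $\eps$,
\[
\E[C]\le\frac{(\Delta+Q+1)^R}{n}\cdot\E\Big[\sum_uC(u)\Big]=O(n\log n).
\]
By Markov's inequality and Proposition~\ref{prop:oracle}, there is a time limit of $\Otil(n)$ that a trial exceeds with probability at most $\eps+|V(\Gamma)|^{-1}\le2\eps$. We stop a trial at this limit and set $X=0$. This does not increase $\E[X]$, and lowers it by at most $\eps n$.

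\emph{The estimate.} Run $O(\eps^{-2}\log n)$ independent trials. By Hoeffding's inequality, their average $\bar X$ is within $\eps n$ of its expectation w.h.p. We return $\nu=(\bar X-\eps n)^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:query} with $\eps^2$ in place of $\eps$. When $\mu(G)\ge\eps n$, it gives $(\alpha-16\eps)\mu(G)\le\nu\le\mu(G)$. Proposition~\ref{prop:reduction} then yields a robust algorithm with ratio $\frac{600}{361}+O(\eps)$ and polylogarithmic worst-case update time. Since $\frac{600}{361}<1.6621$, a small constant $\eps$ gives ratio $1.663$.
\end{proof}

\section{Computing Good Plans}\label{sec:plans}

It remains to prove Lemma~\ref{lem:plan}. We first record the numerical facts behind our constants. We then use them to show that a good plan exists, and finally compute one.

\subsection{A certificate}

For $y\in[0,1]$ define
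\[
f_i(y)=\frac1{10}\min\Big\{1,\frac y{t_i}\Big\},\qquad
g_i(y)=\beta_i+\frac1{10}\min\Big\{1,\frac y{1-t_{\ib}}\Big\},\qquad
\rho_i(y)=\min\{1,(5y-i)^+\}.
\]
If the capacity of a node has dual price $y$, then $f_i(y)$ and $g_i(y)$ will be the costs of an empty and a full port of type $i$. The ramp $\rho_i$ rises from $0$ to $1$ on $[\frac i5,\frac{i+1}5]$. So $\rho_1+\rho_2+\rho_3$ is $5$-Lipschitz, and $\rho_{\ib}(y)=1-\rho_i(1-y)$.

\begin{lem}\label{lem:cert}
There are functions $h_i,q_i:[0,1]\to\mathbb{R}$ such that, for all $i$ and $y$:
\begin{enumerate}
\item[(i)] $h_1(y)+h_2(y)+h_3(y)\le y$;
\item[(ii)] $h_i(y)\ge f_i(y)+\beta_i\rho_i(y)$ and $h_i(y)\ge g_i(y)+\kappa_iq_i(y)$;
\item[(iii)] $q_i$ is nondecreasing and $1$-Lipschitz, and $q_{\ib}(y)=-q_i(1-y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Define $h_i$ and $q_i$ at the multiples of $\frac15$ by the following table, and interpolate linearly. Every entry below the header is $600$ times the function value.
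\[
\begin{array}{l|rrrrrr}
y & 0 & 1/5 & 2/5 & 3/5 & 4/5 & 1\\ \hline
g_1 & 60&80&100&120&120&120\\
q_1 & -30&-10&9&9&9&12\\
g_1+2q_1 & 0&60&118&138&138&144\\
f_1+\beta_1\rho_1 & 0&60&120&120&120&120\\
h_1 & 0&60&120&138&138&144\\ \hline
g_2 & 61&81&101&121&121&121\\
q_2 & -61&-51&-41&41&51&61\\
g_2+q_2 & 0&30&60&162&172&182\\
f_2+\beta_2\rho_2 & 0&30&60&121&121&121\\
h_2 & 0&30&60&162&172&182\\ \hline
g_3 & 60&75&90&105&120&120\\
q_3 & -12&-9&-9&-9&10&30\\
g_3+5q_3 & 0&30&45&60&170&270\\
f_3+\beta_3\rho_3 & 0&30&60&60&120&120\\
h_3 & 0&30&60&60&170&270\\ \hline
h_1+h_2+h_3 & 0&120&240&360&480&596
\end{array}
\]
All functions involved are linear between consecutive multiples of $\frac15$. So it suffices to check (i) and (ii) in the six columns. For (iii), each row $q_i$ is nondecreasing with steps of at most $82\le120$, and reversing and negating it gives the row $q_{\ib}$.
\end{proof}

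\subsection{From the certificate to a plan}

\begin{lem}\label{lem:exists}
For every fractional matching $x$ of $\Gp$ and every matching $M$ of $G$, there is a plan $(z,r)$ with $z\le\hat x+\gamma\mathbf{1}_M$ and $\sur(z,r)\ge s(M)$.
\end{lem}
\begin{proof}
Maximizing the surplus over plans with $z\le\hat x+\gamma\mathbf{1}_M$ is a feasible and bounded linear program. Attach a multiplier $y_v\ge0$ to the constraint $z(v)+\sum_{o\in O_v}r_o\le1$, and write $\theta_{uv}=(1-y_u-y_v)^+$. Maximizing the Lagrangian over the interval allowed for each $z_e$ and $r_o$ gives
\[
\Lambda(y)=\sum_v\Big(y_v-B(v)-\sum_{o\in O_v}c_o\min\{p_o,y_v\}\Big)+\sum_{e\in E}\hat x_e\theta_e+\gamma\sum_{e\in M}\theta_e.
\]
By strong duality, the maximum surplus is $\min_{y\ge0}\Lambda(y)$. Lowering a coordinate $y_v>1$ to $1$ does not increase $\Lambda$. So we must show that $\Lambda(y)\ge s(M)$ for $y\in[0,1]^V$.

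By the definition of the base and the offers, the summand of $v$ equals
\[
y_v-\sum_i\big((1-\ell_{v,i})f_i(y_v)+\ell_{v,i}\,g_i(y_v)\big).
\]
By Lemma~\ref{lem:cert}(i), we have $y_v\ge\sum_i\big((1-\ell_{v,i})h_i(y_v)+\ell_{v,i}h_i(y_v)\big)$. Part (ii) then gives $\Lambda(y)\ge\Lambda_1+\Lambda_2$, where
\[
\Lambda_1=\sum_{v,i}\kappa_i\ell_{v,i}\,q_i(y_v)+\sum_{e\in E}\hat x_e\theta_e,\qquad
\Lambda_2=\sum_{v,i}\beta_i(1-\ell_{v,i})\rho_i(y_v)+\gamma\sum_{e\in M}\theta_e.
\]

\emph{We claim that $\Lambda_1\ge0$.} The quantity $\kappa_i\ell_{v,i}$ is the total $x$-weight at port $(v,i)$. So we can write $\Lambda_1$ as a sum over the edges of $\Gp$. An edge between $(u,i)$ and $(v,\ib)$ contributes its weight times
\[
q_i(y_u)+q_{\ib}(y_v)+\theta_{uv}=q_i(y_u)-q_i(1-y_v)+(1-y_v-y_u)^+.
\]
This is nonnegative because $q_i$ is nondecreasing and $1$-Lipschitz.

\emph{We claim that $\Lambda_2\ge s(M)$.} All terms of $\Lambda_2$ are nonnegative and $M$ is a matching. It is therefore enough to show, for each $uv\in M$, that the terms of $u$, $v$ and $uv$ sum to at least $s_{uv}$. Let $\delta_i=(1-\ell_{u,i}-\ell_{v,\ib})^+$, which is at most both $1-\ell_{u,i}$ and $1-\ell_{v,\ib}$. The terms in question sum to at least
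\[
\sum_i\beta_i\delta_i\big(\rho_i(y_u)+\rho_{\ib}(y_v)\big)+\gamma\theta_{uv}
=s_{uv}-\sum_i\beta_i\delta_i\big(\rho_i(1-y_v)-\rho_i(y_u)\big)+\gamma\theta_{uv}.
\]
If $1-y_v\le y_u$, then each difference $\rho_i(1-y_v)-\rho_i(y_u)$ is at most zero. Otherwise these differences are nonnegative and sum to at most $5\theta_{uv}$, while $\beta_i\delta_i\le\gamma/5$. In both cases the right-hand side is at least $s_{uv}$.
\end{proof}

\subsection{Finding a plan in near-linear time}

The plan of Lemma~\ref{lem:exists} depends on $M$, which the algorithm does not know. We optimize over a family that contains these plans for all $M\subseteq E_1$.

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Let $V_1$ be the set of endpoints of $E_1$. The endpoints of $M^*$ cover $E_1$, so $|V_1|\le2|E_1|\le4D\mu(G)$. For offers of nodes outside $V_1$ we set $r_o=c_o$. This is feasible by \eqref{eq:totals}, and it maximizes their contribution to the surplus. The remaining variables are $z'_e,w_e\ge0$ for $e\in E_1$, and $r_o\ge0$ for the offers of $V_1$. Consider the packing program
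\begin{align*}
\text{maximize}\quad &|z'|+|w|+\textstyle\sum_{v\in V_1}\sum_{o\in O_v}p_or_o\\
\text{subject to}\quad &z'(v)+w(v)+\textstyle\sum_{o\in O_v}r_o\le1,\quad w(v)\le\gamma &&\text{for all }v\in V_1,\\
&w_{e}+w_{e'}+w_{e''}\le\gamma &&\text{for all triangles }\{e,e',e''\}\subseteq E_1,\\
&z'_e\le\eta,\quad r_o\le c_o &&\text{for all }e\text{ and }o.
\end{align*}
Every solution gives an $\eta$-spread plan $(z'+w,r)$. Indeed, if three nodes do not span a triangle of $E_1$, then their edges in $E_1$ share a node, and the degree constraint on $w$ applies. The objective differs from the surplus of this plan by an amount that depends only on $x$.

Let $M\subseteq E_1$ be a matching, and let $(z,r)$ be the plan of Lemma~\ref{lem:exists}. Put $z'=\min\{z,\hat x\}$ and $w=z-z'\le\gamma\mathbf{1}_M$. This is feasible, because a triangle contains at most one edge of $M$. Hence an optimal solution has surplus at least $s(M)$, for every such $M$.

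The program has $O(nD^2)$ nonzero coefficients, and its optimum is at most $|V_1|\le4D\mu(G)$. The deterministic algorithm of Luby and Nisan \cite{LN93} finds a feasible $(1-\delta)$-optimal solution of a packing program with $Z$ nonzeros in time $Z\cdot\poly(\log Z,1/\delta)$. With $\delta=\eps/(4D)$, we lose at most $\eps\mu(G)$ and meet the time bound.
\end{proof}

\section{Conclusion and Future Directions}

We showed that the ratio $1+\frac1{\sqrt2}$ can be beaten both for dynamic matching size in polylogarithmic time and for two-pass streaming matching. Several questions remain open.

\paragraph{The limit of two phases.} We chose our constants to keep Lemma~\ref{lem:cert} easy to check, and do not claim that they are optimal. One can use more ports, more prices, or offers that depend jointly on all loads of a node. What is the best ratio attainable with two greedy phases?

\paragraph{Reaching $3/2$.} Can the ratio $\frac32+\eps$, known with polynomial update time \cite{BS16}, be achieved for size estimation in polylogarithmic time?

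\paragraph{Explicit matchings.} Like those of \cite{BKSW23,Beh23,ABR24}, our dynamic algorithm only estimates $\mu(G)$. It does not settle whether the edges of a better-than-$2$-approximate matching can be maintained in polylogarithmic time.

\appendix
\section*{APPENDIX}

\section{Proofs of basic building blocks}\label{app:blocks}

The arguments in this appendix are known. We include them to justify the exact statements used above.

\subsection{Proof of Proposition~\ref{prop:oracle}}

Behnezhad's vertex oracle \cite[Section 3]{Beh21} finds the edge of $\GMM(\Gamma,\pi)$ at a node $a$, if there is one. Let $\tau(a,\pi)$ be its number of recursive calls. The bound on $\E[\sum_a\tau(a,\pi)]$ is \cite[Theorem 3.5]{Beh21}. The oracle accesses $\Gamma$ and $\pi$ only by scanning the edges at a node in increasing order of rank, and it makes $O(\tau(a,\pi)+1)$ scanning steps. We support these steps by lazy sampling, following \cite{ORRR12,Beh21}.

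Let $J=\lceil\log_2|V(\Gamma)|\rceil$. Ranks are independent and uniform in $[0,1)$, which we split into buckets $I_0=[0,2^{-J})$ and $I_j=[2^{j-1-J},2^{j-J})$ for $1\le j\le J$. Let $P_j\le2^{j-J}$ be the probability that a rank lies in $I_j$, given that it lies in no earlier bucket.

A node opens its buckets in order, and opens the next one only when a scan has passed all its edges in the earlier ones. To open $I_j$ at $a$, select each incident edge independently with probability $P_j$, using geometric skips. Discard a selected edge if it already has a rank, or if its other endpoint has already opened $I_j$. Give each remaining selected edge a uniform rank in $I_j$, and record it at both endpoints. Membership of an edge in a bucket is decided only once, and with the correct conditional probability. So the ranks have the correct distribution, and $a$ now knows all its edges in $I_j$.

By Chernoff bounds, the following hold for all $a$ and $j$ with probability at least $1-|V(\Gamma)|^{-1}$. Opening $I_j$ at $a$ selects $O(2^{j-J}\deg(a)+J)$ edges. If $j\ge1$, the earlier buckets contain at least $2^{j-2-J}\deg(a)-O(J)$ edges of $a$. As those edges have all been scanned, the time spent at $a$ is within a polylogarithmic factor of the number of scanning steps at $a$. \qed

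\subsection{Proof of Proposition~\ref{prop:local}}

Call a path \emph{short} if it has at most $k=\lceil2/\eps\rceil$ nodes. A short path meets at most $C$ short paths, for some $C$ depending only on $\Delta$ and $k$. Start with $M=\emptyset$. In each round, mark every short augmenting path independently with probability $1/(2C)$, and augment along the marked paths that meet no other marked path. Each short augmenting path is used with probability at least $1/(4C)$.

There are $\mu(H)-|M|$ node-disjoint augmenting paths, and at most $\eps n/2$ of them are not short. So $Y=\mu(H)-|M|-\eps n/2$ satisfies $\E[Y_{\mathrm{next}}\mid M]\le(1-\frac1{4C})Y$. Initially $Y\le n/2$. After $\lceil4C\ln(1/\eps)\rceil$ rounds we have $\E[Y]\le\eps n/2$, as required. Each round depends only on neighborhoods of radius $O(k)$. \qed

\end{document}
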